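\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\title{The growth of $f$-vectors of random polytopes\\ in arbitrary convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K_n$ be the convex hull of $n$ independent uniform points in an arbitrary convex body $K\subset\R^d$. We show that between any two sample sizes $n\le m$, every expected face number $\E f_k(K_n)$ is multiplied by at least $c_d(\log m/\log n)^{d-1}$. For vertices the constant is $1-o(1)$, uniformly in $K$. The same is true for all faces when $m\ge n^{1+\eta}$, outside a sparse set of sample sizes. We also prove a universal law: wherever one face number grows slowly, the whole expected $f$-vector is asymptotically a fixed vector times $n$ times the volume of the wet part. This was known for polytopes. The proofs use the harmonic map attached to the Cheng--Yau solution of a Monge--Amp\`ere equation.
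\end{abstract}

\section{Introduction}

How quickly does the convex hull of a random sample gain faces as points are added? For samples from a polytope or from a smooth body the answer is known precisely. A general convex body can imitate each of these at infinitely many scales, and it is then unclear how the face numbers at two different sample sizes compare.

\paragraph{Random polytopes.}
Let $d\ge2$ and let $K\subset\R^d$ be a convex body of volume one. Write $K_n$ for the convex hull of $n\ge d+1$ independent uniform points of $K$, and $f_k(K_n)$ for its number of $k$-faces, $0\le k\le d-1$. Unless a subscript says otherwise, the constants $c,C$ and those implied by $O$, $\lesssim$ and $\asymp$ depend only on $d$.

By work of B\'ar\'any and Buchta~\cite{BB} and Reitzner~\cite{Re},
\begin{equation}\label{eq:classical}
\E f_k(K_n)\sim c_{k,K}\log^{d-1}n\qquad\text{or}\qquad \E f_k(K_n)\sim c_{k,K}\,n^{\frac{d-1}{d+1}}
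\end{equation}
according as $K$ is a polytope or is smooth with positive curvature. For general $K$, let $v(y)$ be the least volume of $K\cap H$ over the halfspaces $H$ containing $y$. The set $\{v\le1/n\}$ is called the \emph{wet part}, and we put
\[ W(n)=n\cdot\vol\{y\in K: v(y)\le 1/n\}. \]
B\'ar\'any and Larman~\cite{BL} and B\'ar\'any~\cite{Ba} proved that
\begin{equation}\label{eq:BL}
\E f_k(K_n)\asymp W(n),\qquad \log^{d-1}n\lesssim W(n)\lesssim n^{\frac{d-1}{d+1}} .
\end{equation}
A typical body, in the sense of Baire, comes close to both extremes infinitely often~\cite{BL}. Many intermediate rates occur already in the plane~\cite{SW,TW}.

\paragraph{Monotonicity of $f$-vectors.}
Vu~\cite{Vu} asked whether $\E f_0(K_n)$ increases with $n$. Devillers, Glisse, Goaoc, Moroz and Reitzner~\cite{DGGMR} proved this in the plane, and showed that the expected number of facets eventually increases when $K$ is smooth. Recently Aiger~\cite{Ai} settled dimension three, and Pafis and Tziotziou~\cite{PT} proved that $\E f_0(K_n)$ is increasing for every convex body in every dimension.

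For $d\ge4$ the vertices do not determine the other face numbers, whose monotonicity is known only in special cases. For a general body, \cite{PT} and~\eqref{eq:BL} give $\E f_k(K_m)\ge c\,\E f_k(K_n)$ for $m\ge n$. This excludes large drops but guarantees no growth.

\paragraph{Results.}
We first show that no body has a slower order of growth than a simplex, between any two sample sizes.

\begin{theorem}\label{th:growth}
For every convex body $K\subset\R^d$, every $0\le k\le d-1$ and all $m\ge n\ge d+1$,
\[ c\left(\frac{\log m}{\log n}\right)^{d-1}\le\frac{\E f_k(K_m)}{\E f_k(K_n)}\le C\left(\frac mn\right)^{\frac{d-1}{d+1}} . \]
Moreover, for $k=0$ and any $\eta>0$, the constant $c$ can be replaced by $1-\eta$ as soon as $n\ge n_0(d,\eta)$.
\end{theorem}

The new part is the lower bound; the upper bound follows from the known estimate~\eqref{eq:doubling} below. By~\eqref{eq:classical}, neither exponent can be improved, and neither can the limiting constant $1$. The case $n=d+1$ is the B\'ar\'any--Larman lower bound.

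Our second result turns the first relation in~\eqref{eq:BL} into an asymptotic equality wherever growth is slow.

\begin{theorem}\label{th:law}
There are positive constants $\beta_0,\dots,\beta_{d-1}$, depending only on $d$, such that for every $\eta>0$ the following holds with some $\delta=\delta(d,\eta)>0$. Let $K$ be a convex body of volume one and let $n\ge(d+1)/\delta$. Suppose that one of the functions $\E f_0(K_\cdot),\dots,\E f_{d-1}(K_\cdot),W$ varies by a factor at most $1+\delta$ over the integers of $[\delta n,n/\delta]$. Then
\[ \left|\frac{\E f_k(K_n)}{W(n)}-\beta_k\right|\le\eta\qquad\text{for all }0\le k\le d-1. \]
In particular, if one of these functions is slowly varying, then $\E f_k(K_n)\sim\beta_kW(n)$ for all $k$.
\end{theorem}

Nothing is assumed about the boundary of $K$. For a polytope, $W(n)$ is asymptotic to a multiple of $\log^{d-1}n$ by a theorem of Sch\"utt~\cite{Sc}, so we recover the first half of~\eqref{eq:classical}.

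The two arguments together give monotonicity of the whole $f$-vector over sufficiently long steps.

\begin{corollary}\label{cor:mono}
Let $K\subset\R^d$ be any convex body and let $0\le k\le d-1$.
\begin{enumerate}
\item[(i)] If $n\ge d+1$ and $m\ge n^{C}$, then $\E f_k(K_m)>\E f_k(K_n)$.
\item[(ii)] For every $\eta\in(0,1)$ there is a set $\mathcal E$ of integers, with $\sum_{n\in\mathcal E,\,n\le N}1/n\lesssim_\eta\log\log N$ for $N\ge3$, such that for all $n,m\notin\mathcal E$ with $m\ge n^{1+\eta}$,
\[ \frac{\E f_k(K_m)}{\E f_k(K_n)}\ge\Big(1-\frac\eta2\Big)\left(\frac{\log m}{\log n}\right)^{d-1}>1 . \]
\end{enumerate}
\end{corollary}

We do not settle the one-step inequality $\E f_k(K_{n+1})\ge\E f_k(K_n)$ for $d\ge4$ and $k\ge1$, which remains open.

The proofs rest on the Cheng--Yau solution of a Monge--Amp\`ere equation on the cone over $K$. Its Hessian is a harmonic map into a space of nonpositive curvature, a known fact of affine differential geometry (see~\cite{La} for $d=2$). We apply Green's formula to two convex functions on that space. The first shows that $W$ must grow wherever $K$ does not look like an orthant. The second adapts the monotonicity formula for minimal submanifolds~\cite{An}. Comparison with an orthant goes back to~\cite{BB}, and a one-scale lower bound for balls in Hilbert geometry is due to Vernicos~\cite{Ve}.

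\section{The canonical barrier}

Put $q=d+1$, and let $\Gamma\subset\R^q$ be an open convex cone whose closure contains no line. By Cheng and Yau~\cite{CY} (see~\cite{Fo,Hi} for this formulation), there is a unique smooth $F:\Gamma\to\R$ with positive definite Hessian $g=\nabla^2F$ such that
\[ \det g=e^{2F},\qquad F\to+\infty\ \text{ at }\partial\Gamma . \]
It satisfies $F(rx)=F(x)-q\log r$, and a linear change of coordinates changes it by a constant. For the positive orthant, $F=-\sum\log x_i$.

We use two further facts. If a sequence of such cones converges to such a cone, then the functions $F$ converge locally uniformly with all their derivatives \cite[Section~3]{BH}. The pairs $(\Gamma,x)$ with $x\in\Gamma$ form a compact space modulo linear maps~\cite{Be}. It follows that the set
\[ \mathcal N=\{(\Gamma,x): g(x)=I\} \]
is compact. In particular, on $\mathcal N$ the third derivatives of $F$ at $x$ are bounded, and $\Gamma\cap(2x-\Gamma)$ lies between the balls of radii $c$ and $C$ about $x$.

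We give $\Gamma$ the Riemannian metric $g$. Differentiating the homogeneity relation and the equation gives, with summation over repeated indices,
\begin{equation}\label{eq:ids}
F_{ij}x^j=-F_i,\qquad F_{ijk}x^k=-2F_{ij},\qquad g^{kl}F_{kli}=2F_i .
\end{equation}
Hence $\nabla F=-x$, $g(x,x)=q$, and the Laplace--Beltrami operator is $\Delta=g^{kl}\partial_k\partial_l+x^l\partial_l$. Differentiating the last identity once more, and applying $\Delta$ to the matrix $g$ entrywise, we get
\begin{equation}\label{eq:harm}
\Delta F=0,\qquad \Delta g=g^{kl}\,(\partial_kg)\,g^{-1}(\partial_lg).
\end{equation}
The second equation says that $g$ is a harmonic map into the positive definite matrices with their invariant metric. That space is the product of a line and the space of matrices of determinant one. So $G=e^{-2F/q}g$ is a harmonic map into the second factor.

\paragraph{The cone over $K$.}
After a volume-preserving affine map we may assume that $K$ lies in the ball of radius $C$ about the origin. Let $\Gamma$ be the cone over $\operatorname{int}K\times\{1\}$ and let $\ell(x)=x_q$. We identify functions on $\operatorname{int}K$ with functions on $\Gamma$ that are homogeneous of degree zero. Define
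\[ t(y)=F(y,1),\qquad d\sigma=e^{t(y)}\,dy . \]
On $\Gamma$ we have $t=F+q\log\ell$. At $x=r(y,1)$ the Riemannian volume is $e^Fdx=d\sigma\,dr/r$. Multiply by a cutoff function of $F$, whose gradient is radial, and apply Green's formula on $\Gamma$. This gives
\begin{equation}\label{eq:green}
\int\varphi\,\Delta f\,d\sigma=-\int\langle\nabla\varphi,\nabla f\rangle\,d\sigma
\end{equation}
for smooth $f,\varphi$ on $\operatorname{int}K$ with $\varphi$ compactly supported.

Let $U_j$ be the span of the first $j$ coordinate vectors, so that $U_d=\ker\ell$. At $x\in\Gamma$ choose a $g$-orthonormal basis $b_1,\dots,b_q$ with $b_j\in U_j$. Choose the signs so that $x=\sum\xi_ib_i$ with all $\xi_i\ge0$. Put
\[ T_{ijk}=-\tfrac12F'''(b_i,b_j,b_k),\qquad \eps^2=\sum_{i<j}\sum_kT_{ijk}^2 . \]
In this basis $(\Gamma,x)$ belongs to $\mathcal N$. So $T$, $\xi$ and $\eps$ are bounded, and $\xi_q\ge c$ because $\ell>0$ on a ball of radius $c$ about $x$. The two functions to which we apply~\eqref{eq:green} are
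\[ \Phi=\frac12\sum_{j=1}^d\log\det(G|_{U_j}),\qquad R=\frac18\tr(\log G)^2 . \]

\begin{lemma}\label{lem:pointwise}
With $\kappa=d(d+1)/2$ we have
\[ \Delta\Phi\ge\eps^2,\qquad \langle\nabla t,\nabla\Phi\rangle=\kappa+O(\eps), \]
\[ \Delta R\ge d-O(\eps),\qquad \langle\nabla t,\nabla R\rangle=t+O(1+\eps|t|). \]
\end{lemma}

\begin{proof}
Work at $x=(y,1)$. Write $\partial_k$ for the derivative along $b_k$ and $T_k$ for the matrix $(T_{ijk})_{i,j}$. By~\eqref{eq:ids},
\[ \partial_kF=-\xi_k,\qquad \sum_k\xi_kT_k=I,\qquad \tr T_k=\xi_k . \]
The entries of $T$ whose indices are not all equal are $O(\eps)$. Hence $\xi_iT_{iii}=1+O(\eps)$ and $T_{iii}=\xi_i+O(\eps)$, so both $\xi_i$ and $T_{iii}$ are $1+O(\eps)$. Since $\ell(b_q)=1/\xi_q$,
\begin{equation}\label{eq:gradt}
\partial_kt=-1+q\,1_{k=q}+O(\eps).
\end{equation}

Let $h_j=\frac12\log\det(G|_{U_j})=\frac12\log\det(g|_{U_j})-jF/q$. In our basis $\partial_kg=-2T_k$, and~\eqref{eq:harm} reads $\Delta g=4\sum_kT_k^2$. The chain rule gives
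\[ \Delta h_j=2\sum_{i\le j<a}\sum_kT_{iak}^2,\qquad
\partial_kh_j=\frac jq\xi_k-\sum_{i\le j}T_{iik}=\frac jq-1_{k\le j}+O(\eps). \]
By~\eqref{eq:gradt}, $\langle\nabla t,\nabla h_j\rangle=j+O(\eps)$. Summing over $j$ proves both claims on $\Phi$.

For the metric $\frac14\tr(G^{-1}dG)^2$, the function $R$ is half the squared distance from $G$ to $I$. The target is simply connected and nonpositively curved, so the Hessian of half the squared distance dominates the metric. As $G$ is harmonic,
\[ \Delta R\ge|dG|^2=\sum_k\Big|T_k-\frac{\xi_k}qI\Big|^2=\sum_{i,j,k}T_{ijk}^2-1=d+O(\eps). \]

Let $V$ be the matrix with columns $e^{t/q}b_i$, and let $A=V^\top V$. Then $G^{-1}=VV^\top=VAV^{-1}$ and $\det A=1$. From $dR=\frac14\tr(\log G\cdot G^{-1}dG)$ we get $\partial_kR=\frac12\tr(T_k\log A)$. Therefore
\[ \langle\nabla t,\nabla R\rangle=\frac q2(\log A)_{qq}+O(\eps\|\log A\|). \]
The $g$-ball of radius $c$ about $x$ lies in $\Gamma\cap(2x-\Gamma)$, which has Euclidean diameter $O(1)$. So $\|A\|=\|G^{-1}\|\lesssim e^{2t/q}$. Since $\det A=1$, it follows that $\|\log A\|\lesssim1+|t|$. It also follows that $(\log A)_{qq}\le2t/q+C$. For the reverse bound, the last row of $V^{-1}$ is $\xi_qe^{-t/q}\ell$, so Jensen's inequality gives
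\[ (\log A)_{qq}\ge-\log(A^{-1})_{qq}=2t/q-2\log\xi_q\ge2t/q-C. \qedhere \]
\end{proof}

\paragraph{Rescaling at a point.}
Let $\one=(1,\dots,1)$. For $y\in\operatorname{int}K$, let $\alpha_y$ be the affine map of $\R^d$ that sends $y$ to $\one$ and sends $b_1,\dots,b_d$ to the standard basis. Its Jacobian is $\det(g|_{U_d})^{1/2}=e^{t}/\xi_q$. It maps the Macbeath region $M(y)=K\cap(2y-K)$ to a set lying between the balls of radii $c$ and $C$ about $\one$. Since $v(y)\asymp\vol M(y)$ by~\cite{BL}, we obtain
\begin{equation}\label{eq:vt}
v(y)\asymp e^{-t(y)} .
\end{equation}

Let $D(y,\rho)$ be the ball of radius $\rho$ about $y$ in the Hilbert metric of $K$. This metric and $\sigma$ depend only on the cone. By compactness of $\mathcal N$, we have $\sigma(D(y,\rho))\le C_\rho$, and $t$ varies by at most $C_\rho$ on $D(y,\rho)$.

\begin{lemma}\label{lem:orthant}
Let $(K,y)$ run through a sequence such that $\int_{D(y,\rho)}\eps^2d\sigma\to0$ for every $\rho$. Then $\xi\to\one$, and $\alpha_y(K)$ converges to $\R_+^d$ in the Hausdorff sense on bounded sets.
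\end{lemma}

\begin{proof}
Write each cone in its basis $b_1,\dots,b_q$, and pass to a subsequence converging to some $(\Gamma,\xi)\in\mathcal N$. In these coordinates the $U_j$ are still the coordinate subspaces. By the convergence of derivatives, $\eps$ vanishes identically on $\Gamma$.

Let $w$ be a vector field that is constant modulo $U_j$ and $g$-orthogonal to $U_j$. For $a\in U_j$ and any directional derivative $\partial$, we have $g(\partial w,a)=-(\partial g)(w,a)=0$, because $\eps=0$. As $\partial w\in U_j$, the field $w$ is constant. Thus the orthogonal complement of each $U_j$ is constant. Since $g(\xi)=I$, the matrix $g$ is diagonal everywhere.

By convexity of $\Gamma$, the function $F$ is then a sum of functions of one coordinate, each finite on the corresponding projection of $\Gamma$. As $F\to\infty$ at $\partial\Gamma$, the cone is the product of its projections. It is therefore the positive orthant, and $g(\xi)=I$ forces $\xi=\one$. Finally, the closure of the section of each cone at height $\xi_q$ is a translate of $\alpha_y(K)$ by a vector tending to $0$.
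\end{proof}

\section{Growth of the wet part}

For real $m\ge n\ge1$ it is known that $W(n)\ge1$ and
\begin{equation}\label{eq:doubling}
\left(\frac nm\right)^{d-1}\lesssim\frac{W(m)}{W(n)}\lesssim\left(\frac mn\right)^{\frac{d-1}{d+1}} .
\end{equation}
The left inequality is \cite[Theorem~7]{BL}. The right one follows by applying the upper bound in~\eqref{eq:BL} inside each cap of the economic cap covering of~\cite{BL}; it is stated in \cite[Theorem~2.3]{Pa}. By~\eqref{eq:vt} and~\eqref{eq:doubling}, for $s\ge0$,
\[ w(s):=\int_{t\ge s}e^{s-t}d\sigma=e^s\vol\{t\ge s\}\asymp W(e^s). \]

We now replace $W$ by the nondecreasing function
\[ \Lambda(s)=\int_{t\le s}\Delta\Phi\,d\sigma . \]
Lemma~\ref{lem:pointwise} shows that
\begin{equation}\label{eq:defect}
\int_{a<t\le b}\eps^2d\sigma\le\Lambda(b)-\Lambda(a).
\end{equation}
For $\psi\in C_c^\infty(\R)$, Fubini's theorem and~\eqref{eq:green} with $\varphi=\int_t^\infty\psi$ give
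\begin{equation}\label{eq:flux}
\int\psi(\tau)\Lambda(\tau)\,d\tau=\int\psi(t)\langle\nabla t,\nabla\Phi\rangle\,d\sigma=\int\psi(t)\big(\kappa+O(\eps)\big)\,d\sigma .
\end{equation}

\begin{lemma}\label{lem:compare}
There is $s_0=s_0(d)$ such that $\Lambda(s)\asymp W(e^s)$ for $s\ge s_0$. Moreover, $\sigma\{\tau\le t\le\tau+1\}\lesssim\Lambda(s)$ whenever $s\ge\max(\tau,s_0)$.
\end{lemma}

\begin{proof}
Taking in~\eqref{eq:flux} a bump of integral one supported in $[s,s+1]$, we get
\[ \Lambda(s)\lesssim\sigma\{s\le t\le s+1\}\le e\,w(s). \]

Conversely, $w(s)\le\sigma\{s\le t\le s+L\}+e^{-L}w(s+L)$. By~\eqref{eq:doubling} the last term is at most $w(s)/2$ for a suitable $L=L(d)$. Take $0\le\psi\le1$ equal to $1$ on $[s,s+L]$ and supported in $[s-1,s+L+1]$. Bound the error $O(\eps)$ in~\eqref{eq:flux} by $\kappa/2+C\eps^2$ and use~\eqref{eq:defect}. This gives
\[ w(s)\lesssim\int\psi(t)\,d\sigma\lesssim\Lambda(s+L+1). \]
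Since $w(s)\asymp w(s+L+1)$, the first claim follows.

For $\tau\ge s_0$, the measure in the second claim is at most $e\,w(\tau)\lesssim\Lambda(\tau)$. For $\tau<s_0$ it is at most $e^{s_0+1}\lesssim\Lambda(s_0)$.
\end{proof}

\begin{lemma}\label{lem:monotone}
Let $J(s)=\Lambda(s)/s^{d-1}$. For every $\eta>0$ there is $s_1=s_1(d,\eta)$ such that $J(s')\ge(1-\eta)J(s)$ whenever $s'\ge s\ge s_1$.
\end{lemma}

\begin{proof}
Fix $\gamma\in(0,1/2)$ and a smooth $\psi\ge0$ of integral one supported in $[1-\gamma,1]$. For $r\ge2s_0$ put
\[ S(r)=\kappa\,r^{-d}\int\psi(t/r)\,d\sigma . \]
By Lemma~\ref{lem:compare}, the set $Z=\{r/2\le t\le r\}$ has $\sigma(Z)\lesssim r\Lambda(r)$. By~\eqref{eq:defect} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\int_Z\eps\,d\sigma\lesssim r^{1/2}\Lambda(r).
\end{equation}
So~\eqref{eq:flux} and the monotonicity of $\Lambda$ yield
\begin{equation}\label{eq:SJ}
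(1-\gamma)^{d-1}J\big((1-\gamma)r\big)-C_\gamma r^{-1/2}J(r)\le S(r)\le J(r)+C_\gamma r^{-1/2}J(r).
\end{equation}

Now apply~\eqref{eq:green} to $R$ and $\varphi(t)=\psi(t/r)$:
\[ \int\big(\varphi\,\Delta R+\varphi'\,\langle\nabla t,\nabla R\rangle\big)\,d\sigma=0 . \]
By Lemma~\ref{lem:pointwise} and~\eqref{eq:CS},
\[ \int(d\cdot\varphi+t\varphi')\,d\sigma\le C_\gamma\int_Z\Big(\eps+\frac1r\Big)d\sigma\le C_\gamma r^{1/2}\Lambda(r). \]
The left side equals $-r^{d+1}S'(r)/\kappa$. Hence
\begin{equation}\label{eq:Sprime}
S'(r)\ge-C_\gamma r^{-3/2}J(r).
\end{equation}

Let $J^*$ be the supremum of $J$ on $[s,s']$, and let $\tau\in[s,s']$. We claim that
\[ (1-\gamma)^{d-1}J(\tau)\le J(s')+C_\gamma s^{-1/2}J^* . \]
If $\tau\ge(1-\gamma)s'$, this holds because $\Lambda$ is nondecreasing. Otherwise, integrate~\eqref{eq:Sprime} from $\tau/(1-\gamma)$ to $s'$ and use~\eqref{eq:SJ} at both ends. Taking the supremum over $\tau$, we obtain
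\[ \big((1-\gamma)^{d-1}-C_\gamma s^{-1/2}\big)J^*\le J(s'). \]
Choose $\gamma$ small and then $s_1$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:growth}, first assertion]
The upper bound follows from~\eqref{eq:BL} and~\eqref{eq:doubling}. For $n$ larger than a constant $n_1(d)$, the lower bound follows from~\eqref{eq:BL} and Lemmas~\ref{lem:compare} and~\ref{lem:monotone}. For $n\le n_1$, both $\E f_k(K_n)$ and $\log n$ are of order one, so the remaining cases follow.
\end{proof}

\section{Counting faces}

Write $Q_k(n)=\E f_k(K_n)$ for $k<d$, and $Q_d(n)=W(n)$. We express all of these in the form
\begin{equation}\label{eq:Q}
Q_k(n)=n\int_Kp_k(y)\,dy=\int ne^{-t}p_k\,d\sigma .
\end{equation}
For $k=d$, take $p_d=1_{\{v\le1/n\}}$. For $k<d$ we locate each face at the barycenter $y$ of its vertices. Since $K_n$ is almost surely simplicial, this gives
\[ p_k(y)=\frac{(k+1)^d}{n}\binom n{k+1}\int\pi(y_0,\dots,y_k)\,dy_1\cdots dy_k,\qquad y_0=(k+1)y-\sum_{i\ge1}y_i . \]
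Here $\pi=0$ unless all $y_i$ lie in $K$. If they do, $\pi$ is the probability that some open halfspace with $y_0,\dots,y_k$ on its boundary contains none of $n-k-1$ random points.

\begin{lemma}\label{lem:local}
For $n\ge2d$ and $0\le k\le d$ we have $p_k\lesssim\exp(-c\,ne^{-t})$.

There are also functions $P_k$ on $(0,\infty)$, depending only on $d$, with the following property. Along any sequence as in Lemma~\ref{lem:orthant} with $n\to\infty$ and $ne^{-t(y)}\to\lambda\in(0,\infty)$, we have $p_k(y)\to P_k(\lambda)$, except possibly when $k=d$ and $\lambda=d!/d^d$. The function $P_k$ is continuous for $k<d$, and $P_d(\lambda)=1_{\{\lambda\le d!/d^d\}}$.
\end{lemma}

\begin{proof}
Apply $\alpha_y$, and let $k<d$ first. Points $y_0,\dots,y_k$ of $K$ with barycenter $y$ lie in $y+k(M(y)-y)$, so their images stay within distance $C$ of $\one$. An open halfspace with $\one$ on its boundary contains one of the $2^d$ open orthants with apex $\one$. A random point falls in each of these orthants with probability at least $ce^{-t}$. So $p_k\lesssim(ne^{-t})^k\exp(-c\,ne^{-t})$, which implies the stated bound.

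For the limit, fix a ball $B_\rho$ of radius $\rho$ about $\one$. By Lemma~\ref{lem:orthant}, the sample restricted to $B_\rho$ converges in total variation to the restriction of a Poisson process $\Pi$ of intensity $\lambda$ on $\R^d_+$. We must show that points outside $B_\rho$ hardly matter. Let $A_\rho$ be the following event: every open halfspace $H$ with $\one\in\partial H$ that avoids the points lying in $B_\rho$ satisfies $H\cap\R^d_+\subset B_{\rho/2}$.

For $\Pi$ the probability of $A_\rho$ tends to $1$ as $\rho\to\infty$. Indeed, let $e_i$ be a standard basis vector. Almost surely, for large $r$, all $2^d$ orthants with apex $\one+re_i$ meet $\Pi$. So there is a finite subset of $\Pi$ whose convex hull contains $\one+re_1,\dots,\one+re_d$ in its interior. If $\{z:\langle a,z-\one\rangle<0\}$ avoids this subset and $|a|=1$, then all $a_i$ are bounded below by a positive number depending only on the subset. These halfspaces therefore meet $\R^d_+$ in uniformly bounded sets.

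On $A_\rho$, and far enough along the sequence, each such $H$ also satisfies $H\cap\alpha_y(K)\subset B_\rho$. Otherwise, by convexity, $H\cap\alpha_y(K)$ contains a point $z\in\partial B_\rho$. This point is close to $\R^d_+$, so $\one+\frac34(z-\one)$ lies in $H\cap\R^d_+$ and outside $B_{\rho/2}$, a contradiction.

Thus on $A_\rho$ the event defining $\pi$ depends only on the points in $B_\rho$. It follows that $\pi$ converges almost everywhere to the corresponding probability $\pi_\lambda$ for $\Pi$ in $\R^d_+$. By dominated convergence, $p_k(y)$ tends to
\[ P_k(\lambda)=\frac{(k+1)^d\lambda^k}{(k+1)!}\int\pi_\lambda(z_0,\dots,z_k)\,dz_1\cdots dz_k,\qquad z_0=(k+1)\one-\sum_{i\ge1}z_i . \]
The same argument, applied to Poisson processes of varying intensity, shows that $P_k$ is continuous.

For $k=d$ the bound follows from~\eqref{eq:vt}. By the inequality of arithmetic and geometric means, the smallest cap of $\R^d_+$ containing $\one$ is $\{\sum z_i\le d\}$, of volume $d^d/d!$. The smallest cap volume of $\alpha_y(K)$ at $\one$ converges to this value: the upper bound comes from the same halfspace, and the lower bound from Fatou's lemma. So $nv(y)\to\lambda d^d/d!$.
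\end{proof}

Call a sequence of pairs $(K,n)$ \emph{flat} if $s=\log n\to\infty$ and $\Lambda(s+L)/\Lambda(s-L)\to1$ for every $L$. Flat sequences are easy to find. Suppose that $\Lambda$ grows by a bounded factor on an interval of length $H\to\infty$ in $[s_0,\infty)$, and cut the interval into about $\sqrt H$ equal pieces. On one piece the growth factor tends to $1$. Choosing $\log n$ near its midpoint gives a flat sequence.

\begin{proposition}\label{prop:flat}
Let $a_k=\kappa^{-1}\int_0^\infty P_k(\lambda)\,d\lambda$. Then $0<a_k<\infty$, and $Q_k(n)/\Lambda(\log n)\to a_k$ along every flat sequence, for $0\le k\le d$.
\end{proposition}

\begin{proof}
Let $s=\log n$. By~\eqref{eq:defect}, $\int_{|t-s|\le L}\eps^2d\sigma=o(\Lambda(s))$ for each $L$. By Lemma~\ref{lem:compare} and the Cauchy--Schwarz inequality, the same holds with $\eps$ in place of $\eps^2$. So~\eqref{eq:flux} gives, for $\psi\in C^\infty_c(\R)$,
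\begin{equation}\label{eq:vague}
\frac1{\Lambda(s)}\int\psi(t-s)\,d\sigma\to\frac1\kappa\int\psi .
\end{equation}

Fix $L$. For each $\rho$, Fubini's theorem gives
\[ \int_{|t(y)-s|\le L}\int_{D(y,\rho)}\eps^2\,d\sigma\,d\sigma(y)\le C_\rho\int_{|t-s|\le L+C_\rho}\eps^2d\sigma=o(\Lambda(s)). \]
By Markov's inequality and a diagonal argument, we can remove from $\{|t-s|\le L\}$ a set of $\sigma$-measure $o(\Lambda(s))$ so that every sequence of remaining points satisfies the hypothesis of Lemma~\ref{lem:orthant}. By Lemma~\ref{lem:local}, $p_k-P_k(e^{s-t})\to0$ uniformly on the remaining points. When $k=d$ we must exclude a neighborhood of the jump, whose contribution is arbitrarily small by~\eqref{eq:vague}. The integrand in~\eqref{eq:Q} is bounded, so
\[ \frac1{\Lambda(s)}\int_{|t-s|\le L}ne^{-t}p_k\,d\sigma\to\frac1\kappa\int_{e^{-L}}^{e^L}P_k(\lambda)\,d\lambda . \]

The rest of the integral is small when $L$ is large. By~\eqref{eq:doubling}, the region $t>s+L$ contributes at most
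\[ Ce^{-L}w(s+L)\lesssim e^{-2L/(d+1)}\Lambda(s). \]
By Lemmas~\ref{lem:compare} and~\ref{lem:local}, the region $t<s-L$ contributes at most
\[ C\Lambda(s)\sum_{j\ge L-1}e^{j}\exp(-ce^j). \]
Letting $L\to\infty$ proves the convergence. Flat sequences exist when $K$ is a simplex, and $Q_k\asymp\Lambda$, so $0<a_k<\infty$.
\end{proof}

We can now prove the remaining results.

\begin{proof}[Proof of Theorem~\ref{th:law}]
Put $\beta_k=a_k/a_d=\frac{d^d}{d!}\int_0^\infty P_k$. It suffices to consider a sequence $(K,n)$ that satisfies the hypothesis for a fixed function $Q_i$ with $\delta\to0$, and to show that it is flat.

Let $s=\log n$ and $H=\log(1/\delta)$, so that $s\ge H\to\infty$. On $[s-H/2,s+H/2]$ we have $\Lambda\asymp Q_i(n)$. So there are flat sequences $n^-$ and $n^+$ whose logarithms $s^-$ and $s^+$ lie in $[s-H/2,s-H/4]$ and $[s+H/4,s+H/2]$. By Proposition~\ref{prop:flat} and the hypothesis,
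\[ \frac{\Lambda(s^+)}{\Lambda(s^-)}\sim\frac{Q_i(n^+)}{Q_i(n^-)}\to1 . \]
Since $\Lambda$ is monotone, $(K,n)$ is flat. Proposition~\ref{prop:flat} then gives $Q_k(n)/Q_d(n)\to\beta_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:growth}, second assertion]
Suppose that there are bodies $K$ and integers $m\ge n\to\infty$ with
\[ Q_0(m)<(1-\eta)(s'/s)^{d-1}Q_0(n),\qquad s=\log n,\quad s'=\log m . \]
The function $Q_0$ is increasing~\cite{PT}, so $s'/s$ stays bounded away from $1$. Also $J(s')\lesssim J(s)$, so Lemma~\ref{lem:monotone} gives $J\asymp J(s)$ on all of $[s,s']$. Hence $\Lambda$ grows by a bounded factor on $[s,s+\sqrt s]$ and on $[s'-\sqrt s,s']$. Choose flat sequences $n_1,n_2$ with logarithms in these two intervals. By monotonicity of $Q_0$, Proposition~\ref{prop:flat} and Lemma~\ref{lem:monotone},
\[ \frac{Q_0(m)}{Q_0(n)}\ge\frac{Q_0(n_2)}{Q_0(n_1)}\sim\frac{\Lambda(\log n_2)}{\Lambda(\log n_1)}\ge(1-o(1))\left(\frac{s'}s\right)^{d-1}, \]
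a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mono}]
Part (i) is immediate from Theorem~\ref{th:growth}. For (ii), say that $n$ is \emph{$\theta$-flat} if $s=\log n$ satisfies $\Lambda(s+1/\theta)\le(1+\theta)\Lambda(s-1/\theta)$. By Proposition~\ref{prop:flat} and Lemma~\ref{lem:monotone}, there are $\theta$ and $n_0$, depending only on $d$ and $\eta$, such that the inequality in (ii) holds whenever $n$ and $m$ are $\theta$-flat and $m\ge n\ge n_0$.

Suppose that the inequality fails for some $n\ge n_0$ and $m\ge n^{1+\eta}$. As in the previous proof, $J\asymp J(s)$ on $[s,s']$. So both $s$ and $s'$ lie in intervals of the form $[r,(1+\eta)r]$ on which $\Lambda$ grows by a factor at most $A$, for some constant $A=A(d)$. Call such intervals \emph{slow}. Let $\mathcal E$ consist of the integers below $n_0$, together with the integers that are not $\theta$-flat and whose logarithm lies in a slow interval. Then the inequality holds for $n,m\notin\mathcal E$.

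It remains to bound $\mathcal E$. Every slow interval contains a power of $1+\eta$. The slow intervals containing a given power form together an interval on which $\Lambda$ grows by a factor at most $A^2$. That interval contains at most $\log A^2/\log(1+\theta)$ disjoint subintervals on which $\Lambda$ grows by a factor more than $1+\theta$. So the values $\log n$ in it for which $n$ is not $\theta$-flat are covered by $O_\eta(1)$ intervals of length $O(1/\theta)$. They contribute $O_\eta(1)$ to $\sum1/n$. Only $O_\eta(\log\log N)$ powers of $1+\eta$ are relevant for $n\le N$.
\end{proof}

\end{document}
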